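\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Open Question}
\newtheorem{definition}{Definition}
\def\cK{{\mathcal K}}
\def\cC{{\mathcal C}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cW{{\mathcal W}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\def\ls#1{\langle #1 \rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
\uppercase{\bf Undecidability of equations in finite solvable groups,
free prosolvable groups, and symmetric groups.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Glebsky described approximability by a class $\cK$ of finite groups in terms of the set $Sys(\cK)$ of systems of equations solvable in all members of $\cK$. He left open whether these sets are recursive. We prove the following.

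-- No algorithm decides whether a system of equations is solvable in all finite solvable groups. The same holds for every class of finite groups containing those of derived length at most three.

-- Hilbert's tenth problem has a negative solution in the free prosolvable group of rank two, and in every non-abelian free pro-$\cC$ group of finite rank, where $\cC$ is an extension-closed variety involving at least three primes.

-- No algorithm decides whether a single equation is solvable in all symmetric groups, or in all alternating groups.
\end{abstract}

\section{Introduction}

Let $Nil$, $Sol$, $Fin$, $Alt$, $Sym$ stand for the finite nilpotent groups, the finite solvable groups, all finite groups, the alternating groups and the symmetric groups. For each of these five classes $\cK$, Glebsky \cite{Gl} proved that a group $G$ is $\cK$-approximable exactly when every system of equations that is solvable in all members of $\cK$ can be solved over $G$. For $Alt$ and $Sym$ this is a criterion for soficity. The following notion is his.

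\begin{definition}
A \emph{system} is a finite list $\bar w$ of words in constants $\bar a$ and unknowns $\bar x$. It is \emph{solvable in} a group $G$ if for all values of $\bar a$ in $G$ there are values of $\bar x$ in $G$ with $\bar w(\bar a,\bar x)=1$. The set of systems solvable in every $G\in\cK$ is denoted by $Sys(\cK)$.
\end{definition}

To apply the criterion one has to recognize the members of $Sys(\cK)$. The introduction of \cite{Gl} raises the question whether these sets are recursive. Since then, Nikolov, Schneider and Thom \cite{NST} have found groups that are not $Sol$-approximable, and non-sofic groups have been constructed; see \cite{BJ,ST} and the references given there. We do not use these results.

The corresponding question for free groups has a positive answer: Makanin's algorithm \cite{Mak} decides whether a system has a solution in a free group. It says nothing about $Sys(\cK)$, because a system may be solvable in all finite groups without being solvable in a free group, as Coulbois and Khelif showed \cite{CK}. The closest negative result is Slobodskoi's theorem \cite{Slo} that the universal theory of finite groups is undecidable. It concerns implications between equations, whereas a system has no hypothesis. It must be solvable for \emph{all} values of the constants, including those that satisfy no useful relation.

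We answer the question for four of the five classes. Fix three distinct primes $p,\ell_1,\ell_2$. Let $\cN_k$ be the class of finite $\ell_k$-groups whose derived subgroup is elementary abelian. Let $\cM$ be the class of finite groups $G$ that have an elementary abelian normal $p$-subgroup $V$ with $G/V\cong H_1\times H_2$, where $H_k\in\cN_k$. The groups in $\cM$ are solvable of derived length at most three.

\begin{theoremA}
There is no recursive set $R$ of systems with
$$Sys(Fin)\subseteq R\subseteq Sys(\cM).$$
Hence $Sys(\cK)$ is not recursive whenever $\cM\subseteq\cK\subseteq Fin$. In particular, $Sys(Sol)$ is not recursive.
\end{theoremA}

It follows that Makanin's theorem has no prosolvable analogue.

\begin{corollaryB}
Let $\cC$ be a class of finite groups closed under subgroups, quotients and extensions. Suppose that at least three primes divide the orders of its members. Let $\Phi$ be the free pro-$\cC$ group on $c_1,\dots,c_d$, where $d\ge2$. No algorithm decides whether a finite system of equations, with coefficients given as words in $c_1,\dots,c_d$, has a solution in $\Phi$. The positive $\forall\exists$-theory of $\Phi$ without constants is also undecidable.
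\end{corollaryB}

The classes that characterize soficity need a different argument, and for them one equation is enough.

\begin{theoremC}
Let $\cK$ be a class of symmetric or alternating groups of unbounded degree. No algorithm decides whether a single equation belongs to $Sys(\cK)$.
\end{theoremC}

\noindent{\bf Remark.}
\begin{itemize}
\item For $\cK=Sol,Fin,Alt,Sym$ the complement of $Sys(\cK)$ is recursively enumerable. So $Sys(\cK)$ is not even recursively enumerable. Moreover, no computable function of a system bounds the order of the smallest member of $\cK$ in which it fails.
\item Removing from $Sys(\cK)$ the systems solvable in free groups gives the set $Sys'(\cK)$ of \cite{Gl}. By Makanin's theorem this set is not recursive either.
\item The case $\cK=Nil$ is not settled here; see the end of Section~\ref{sec_free}.
\end{itemize}

We outline the proof of Theorem~A. To a finitely presented algebra $B$ over $\F_p$ we attach a system. It is solvable in every finite group if $B$ has no nonzero finite module, and it fails in a group from $\cM$ otherwise. There are three ingredients.

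First, the Frattini argument provides, in any finite group, an $\ell_1$-group and an $\ell_2$-group that commute with each other and normalize a suitable $p$-subgroup $D$. Second, averaging over an element of order prime to $p$ is a linear operator that can be described by equations, and solutions of these equations lift through the central layers of $D$. Third, two commuting families of such operators can test whether $B$ has a finite module. The last step adapts Mihailova's idea \cite{Mih} of storing a presentation in two commuting free groups. We use two deep results: Slobodskoi's theorem, and the bound of Nikolov and Segal \cite{NS} on commutator width.

Our notation is $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. We write $G'$ for the derived subgroup and $\ls{X}$ for the subgroup generated by $X$. Permutations are multiplied from left to right. Algebras are associative and unital, and modules are unital. Homomorphisms of profinite groups are continuous.

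\section{Equations in $p$-groups with operators}

\subsection{Quoted results}

\begin{theorem}[Slobodskoi \cite{Slo}; see {\cite[Theorem 2.1]{BW}}]\label{th_slo}
No algorithm decides, given a finite group presentation and a word $w$ in its generators, whether $w$ has a nontrivial image in some finite quotient.
\end{theorem}

\begin{theorem}[Nikolov and Segal {\cite[Theorem 1.2]{NS}}]\label{th_ns}
There is a computable function $f$ with the following property. If a finite group $G$ is generated by $d$ elements, then each element of $G'$ is a product of $f(d)$ commutators.
\end{theorem}

This is the case $H=G$ of the cited theorem, which allows $f(d)=cd^4$ for an absolute constant $c$. By compactness, the same bound holds for the closed derived subgroup of a $d$-generated profinite group.

\begin{lemma}\label{lm_compact}
Let $\cK$ be a class of finite groups closed under subgroups, quotients and finite direct products. Let $\Phi$ be a free pro-$\cK$ group of finite rank. Replace the constants of a system $\bar w$ by distinct members of a basis of $\Phi$. The resulting equations have a solution in $\Phi$ if and only if $\bar w\in Sys(\cK)$.
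\end{lemma}
\begin{proof}
Any values of the constants in a group $G\in\cK$ are the images of these basis elements under a homomorphism $\Phi\to G$, and homomorphisms preserve solutions. Conversely, if $\bar w\in Sys(\cK)$, the solution sets in the finite quotients of $\Phi$ form an inverse system of nonempty finite sets. Its limit is nonempty.
\end{proof}

\subsection{Averaging operators}\label{sub_avg}

Let $g$ be a group element of finite order $n$ prime to $p$. In the group algebra over $\F_p$ put
$$e_g=\frac1n\,(1+g+\dots+g^{n-1}).$$
On a right module $V$, this is the projection onto the fixed space of $g$ along $V(g-1)$.

Let $\bar g=(g_1,\dots,g_q)$ be a tuple of such elements. For a noncommutative polynomial $\theta\in\F_p\ls{E_1,\dots,E_q}$, let $\theta[\bar g]$ be the result of substituting $e_{g_i}$ for $E_i$. For a finite list $\Theta=(\theta_1,\dots,\theta_s)$ of polynomials put
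$$V\Theta[\bar g]=V\theta_1[\bar g]+\dots+V\theta_s[\bar g].$$

We now express the condition $m\in V\Theta[\bar g]$ by group equations. Let $\cW$ be a finite set of monomials that contains the empty monomial $1$, is closed under taking prefixes, and contains all monomials of $\Theta$. Write $\theta_j=\sum_{w\in\cW}c_{j,w}w$ with $c_{j,w}\in\{0,\dots,p-1\}$.

\begin{definition}
The equations $S_\Theta(\bar g,m)$ have unknowns $y_{j,w}$ for $w\in\cW$ and $z_{j,w}$ for $w\in\cW\setminus\{1\}$, where $1\le j\le s$. They are
\begin{align}
[y_{j,wE_i},g_i]&=1 &&(wE_i\in\cW),\label{eq_fix}\\
y_{j,w}&=y_{j,wE_i}\,[z_{j,wE_i},g_i] &&(wE_i\in\cW),\label{eq_split}\\
\prod_{j,w}y_{j,w}^{\,c_{j,w}}&=m,\label{eq_sum}
\end{align}
where the product is taken in any fixed order.
\end{definition}

\begin{lemma}\label{lm_sound}
Let $V$ be an elementary abelian normal $p$-subgroup of a group $G$. Suppose that $g_1,\dots,g_q\in G$ induce automorphisms $h_1,\dots,h_q$ of $V$ of order prime to $p$. If $S_\Theta(\bar g,m)$ has a solution with all unknowns in $V$, then $m\in V\Theta[\bar h]$.
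\end{lemma}
\begin{proof}
In additive notation, (\ref{eq_split}) reads $y_{j,w}=y_{j,wE_i}+z_{j,wE_i}(h_i-1)$. Apply $e_{h_i}$ and use (\ref{eq_fix}) to get $y_{j,wE_i}=y_{j,w}e_{h_i}$. Thus $y_{j,w}=y_{j,1}\,w[\bar h]$ for all $w$, and (\ref{eq_sum}) gives $m=\sum_jy_{j,1}\theta_j[\bar h]$.
\end{proof}

The converse holds in arbitrary $p$-groups, provided the linear problem has no obstruction in any module.

\begin{lemma}\label{lm_lift}
Let $H=\ls{g_1,\dots,g_q}$ be a finite group, where each $g_i$ has order prime to $p$. Suppose that $V\Theta[\bar g]=V$ for every finite right $\F_pH$-module $V$. If $H$ acts on a finite $p$-group $D$, then for each $m\in D$ the equations $S_\Theta(\bar g,m)$ have a solution with all unknowns in $D$.
\end{lemma}
\begin{proof}
We use induction on $|D|$. Let $D\ne1$, and let $Z$ consist of the central elements of $D$ of order dividing $p$. This is a nonzero $\F_pH$-module. Take a solution in $D/Z$.

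Since $g_i$ has order prime to $p$, every fixed point of $g_i$ in $D/Z$ is the image of a fixed point in $D$. So we can lift the solution to $D$ in such a way that (\ref{eq_fix}) holds. The other equations then hold up to errors in $Z$:
$$
y_{j,w}=y_{j,wE_i}[z_{j,wE_i},g_i]\,\varepsilon_{j,wE_i},
\qquad \prod_{j,w}y_{j,w}^{\,c_{j,w}}=m\varepsilon .
$$
Multiply $y_{j,w}$ by $\eta_{j,w}\in Z$ and $z_{j,w}$ by $\zeta_{j,w}\in Z$, and write $Z$ additively. As $Z$ is central, the new values form a solution if and only if each $\eta_{j,wE_i}$ is fixed by $g_i$ and
\begin{align}
\eta_{j,w}+\varepsilon_{j,wE_i}&=\eta_{j,wE_i}+\zeta_{j,wE_i}(g_i-1),\label{eq_c1}\\
\sum_{j,w}c_{j,w}\eta_{j,w}&=-\varepsilon.\label{eq_c2}
\end{align}
Leave the elements $\eta_{j,1}$ undetermined, and define recursively
$$\eta_{j,wE_i}=(\eta_{j,w}+\varepsilon_{j,wE_i})\,e_{g_i}.$$
This element is fixed by $g_i$. Equation (\ref{eq_c1}) can be solved for $\zeta_{j,wE_i}$, because $Z(1-e_{g_i})=Z(g_i-1)$.

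Now $\eta_{j,w}$ equals $\eta_{j,1}\,w[\bar g]$ plus a term that depends only on the errors. So (\ref{eq_c2}) takes the form $\sum_j\eta_{j,1}\theta_j[\bar g]=\varepsilon'$ with a fixed $\varepsilon'\in Z$. It has a solution, since $Z\Theta[\bar g]=Z$.
\end{proof}

\section{Two commuting actions}\label{sec_alg}

\subsection{Finite modules of finitely presented algebras}

\begin{lemma}\label{lm_alg}
No algorithm decides whether a finitely presented $\F_p$-algebra has a nonzero finite module.
\end{lemma}
\begin{proof}
Let $Q$ be a finitely presented group and $w\in Q$. Adjoin to $\F_pQ$ four noncommuting generators and the relation
$$x_1(w-1)y_1+x_2(w-1)y_2=1.$$
Call the resulting finitely presented algebra $B$. On a nonzero $B$-module, $w$ acts nontrivially. If the module is finite, then $w$ survives in a finite quotient of $Q$.

Conversely, let $w$ survive in a finite quotient $\bar Q$. On the regular module $\F_p\bar Q$, the operator $w-1$ has rank at least $|\bar Q|/2$. The identity operator is therefore a sum of two projections whose ranks do not exceed that of $w-1$. Each of them has the form $x(w-1)y$ for suitable linear maps $x,y$. So $\F_p\bar Q$ becomes a $B$-module, and Theorem~\ref{th_slo} applies.
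\end{proof}

Fix a presentation $B=\F_p\ls{X_1,\dots,X_k\mid\rho_1,\dots,\rho_s}$ with $k\ge1$, and put $r=3+k(p-1)$. Take $2r$ variables $E_1,\dots,E_r$ and $E_1',\dots,E_r'$. Rename $E_4,\dots,E_r$ as $E_{i,c}$, where $1\le i\le k$ and $1\le c\le p-1$. Put
$$\alpha_i=\sum_{c=1}^{p-1}E_1E_2E_3E_{i,c}E_1\qquad(1\le i\le k),$$
and let $\beta_i$ be the same polynomial in the primed variables.

\begin{definition}
The list $\Theta_B$ consists of the polynomials
$$\alpha_i-\beta_i\quad(1\le i\le k),\qquad \rho_j(\alpha_1,\dots,\alpha_k)\quad(1\le j\le s).$$
\end{definition}

We evaluate $\Theta_B$ at a pair of $r$-tuples $(\bar u,\bar v)$. The first tuple corresponds to the unprimed variables and the second to the primed ones. The dual $V^*$ of a right module is a left module. A functional $\lambda\in V^*$ vanishes on $V\Theta_B[\bar u,\bar v]$ if and only if
\begin{equation}\label{eq_dual}
\alpha_i[\bar u]\lambda=\beta_i[\bar v]\lambda,\qquad
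\rho_j(\alpha_1[\bar u],\dots,\alpha_k[\bar u])\lambda=0
\qquad\text{for all }i,j.
\end{equation}

\begin{proposition}\label{prop_cover}
Suppose that $B$ has no nonzero finite module. Let $u_1,\dots,u_r,v_1,\dots,v_r$ be elements of order prime to $p$ in a finite group $H$, with $[u_i,v_j]=1$ for all $i,j$. Then $V\Theta_B[\bar u,\bar v]=V$ for every finite right $\F_pH$-module $V$.
\end{proposition}
\begin{proof}
Let $\lambda\in V^*$ satisfy (\ref{eq_dual}). Abbreviate $\alpha_i[\bar u]$ and $\beta_i[\bar v]$ to $\alpha_i$ and $\beta_i$. Every $\alpha_i$ commutes with every $\beta_j$. By induction on $n$,
$$\alpha_{i_1}\cdots\alpha_{i_n}\lambda=\beta_{i_n}\cdots\beta_{i_1}\lambda .$$
Let $W$ be the span of these vectors for all $n\ge0$. The left side shows that $W$ is invariant under the $\alpha_i$. The right side shows that $\rho_j(\alpha_1,\dots,\alpha_k)$ annihilates $W$, since it annihilates $\lambda$ and commutes with the $\beta_i$. So $W$ is a finite $B$-module. Hence $W=0$ and $\lambda=0$.
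\end{proof}

\subsection{Realizing arbitrary matrices}

The next lemma lets groups of coprime orders imitate the same module of $B$.

\begin{lemma}\label{lm_matrices}
Let $\ell\ne p$ be a prime, and let $M_1,\dots,M_k$ be $d\times d$ matrices over $\F_p$, with $d\ge1$. There exist
\begin{itemize}
\item a finite $\ell$-group $H=\ls{h_1,\dots,h_r}$ with $H'$ elementary abelian,
\item a finite left $\F_pH$-module $U$,
\item linearly independent vectors $f_1,\dots,f_d\in U$ with $h_2f_1\ne f_1$,
\end{itemize}
such that $\alpha_i[\bar h]f_y=\sum_{x=1}^dM_i(x,y)f_x$ for all $i$ and $y$.
\end{lemma}
\begin{proof}
Choose a power $n$ of $\ell$ with $n>d$ and $n\equiv1\pmod p$. Extend the $M_i$ by zeros to matrices indexed by $\Z/n$. Write $M_i=\sum_{c=1}^{p-1}M_{i,c}$, where all entries of $M_{i,c}$ are $0$ or $1$.

Let $\omega$ be a primitive $\ell$-th root of unity in the algebraic closure of $\F_p$. Let $U$ be the space of functions $(\Z/n)^2\to\F_p(\omega)$, regarded as a vector space over $\F_p$. We denote the arguments by $(x,y)$. Define the following operators on $U$:
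\begin{itemize}
\item $h_1$ and $h_3$ shift $x$ and $y$, respectively, by $1$;
\item $h_2$ multiplies a function by $\omega$ at the points with $x\neq y$;
\item $h_{i,c}$ multiplies a function by $\omega$ at the points with $M_{i,c}(x,y)=0$.
\end{itemize}
They generate a subgroup $H$ of $(\Z/\ell)\wr(\Z/n)^2$, so $H$ is an $\ell$-group and $H'$ is elementary abelian.

Since $n=1$ in $\F_p$, the operator $e_{h_1}$ is summation over $x$, and $e_{h_3}$ is summation over $y$. The operator $e_{h_2}$ is multiplication by the indicator function of the diagonal, and $e_{h_{i,c}}$ is multiplication by $M_{i,c}(x,y)$. Take a function $f(y)$ that does not depend on $x$. Applying $e_{h_1}$, $e_{h_{i,c}}$, $e_{h_3}$, $e_{h_2}$, $e_{h_1}$ in turn gives
$$
f(y),\qquad M_{i,c}(x,y)f(y),\qquad (M_{i,c}f)(x),\qquad
\delta_{x,y}(M_{i,c}f)(x),\qquad (M_{i,c}f)(y).
$$
Thus $\alpha_i[\bar h]f=M_if$. Let $f_j$ be the indicator function of the set $\{y=j\}$. It is not supported on the diagonal, so $h_2f_j\ne f_j$.
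\end{proof}

\begin{proposition}\label{prop_notcover}
Suppose that $B$ has a nonzero finite module. Then there are groups $H_1=\ls{h_1,\dots,h_r}\in\cN_1$ and $H_2=\ls{h_1',\dots,h_r'}\in\cN_2$, and a finite right module $V$ over $\F_p[H_1\times H_2]$, such that
$$[V,H_1\times H_2]\not\subseteq V\Theta_B[\bar h,\bar h'].$$
\end{proposition}
\begin{proof}
Choose $d\times d$ matrices $M_1,\dots,M_k$ over $\F_p$, with $d\ge1$, that satisfy the relations $\rho_j$. Apply Lemma~\ref{lm_matrices} to these matrices with $\ell=\ell_1$, obtaining $H_1$, $U_1$ and vectors $f_y$. Apply it to their transposes with $\ell=\ell_2$, obtaining $H_2$, $U_2$ and vectors $f_y'$. Let $V$ be the dual of $U_1\otimes_{\F_p}U_2$, and put
$$\lambda=\sum_{y=1}^df_y\otimes f_y'\in V^*.$$
Both $\alpha_i[\bar h]\lambda$ and $\beta_i[\bar h']\lambda$ are equal to $\sum_{x,y}M_i(x,y)f_x\otimes f_y'$. Also $\rho_j(\alpha_1[\bar h],\dots,\alpha_k[\bar h])$ annihilates each $f_y$. So $\lambda$ satisfies (\ref{eq_dual}) and vanishes on $V\Theta_B[\bar h,\bar h']$.

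On the other hand, $h_2\lambda\ne\lambda$, because $h_2f_1\ne f_1$ and the $f_y'$ are independent. So $\lambda$ does not vanish on $V(h_2-1)$.
\end{proof}

\section{Equations in solvable groups}

\subsection{The system}

Keep the notation of Section~\ref{sec_alg}. We define a system $\bar w_B$ with constants $a_1,\dots,a_r,b_1,\dots,b_r$. The letter $\kappa$ denotes a product of $f(2r)$ commutators of unknowns, where $f$ comes from Theorem~\ref{th_ns}. Each occurrence of $\kappa$ uses its own new unknowns.

The remaining unknowns are $u_i,v_i,x_i,x_i'$ for $1\le i\le r$, two unknowns $m$ and $t$, and the unknowns of $S_{\Theta_B}$. The equations are:
\begin{description}
\item[(I)] $u_i=a_i\,x_i^{\ell_1}\kappa$ and $v_i=a_i\,(x_i')^{\ell_2}\kappa$ for all $i$;
\item[(II)] $[u_i,v_j]=1$ for all $i,j$;
\item[(III)] $m=[b_1,a_1]\cdots[b_r,a_r]\,t^p$;
\item[(IV)] the equations $S_{\Theta_B}((\bar u,\bar v),m)$;
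\item[(V)] $\xi=\kappa^{\ell_1\ell_2}$ for each of the unknowns $\xi=y_{j,w}$ and $\xi=z_{j,w}$ of (IV).
\end{description}
The system $\bar w_B$ can be computed from the presentation of $B$.

\subsection{Solutions in an arbitrary finite group}

\begin{proposition}\label{prop_complete}
If $B$ has no nonzero finite module, then $\bar w_B\in Sys(Fin)$.
\end{proposition}
\begin{proof}
Let the constants take values in a finite group $G$. We may assume that they generate $G$. Then $\kappa$ takes every value in $G'$.

Write $[b_1,a_1]\cdots[b_r,a_r]=mc$, where $m$ is the $p$-part of this element and $c$ is its $p'$-part. Choose $t\in\ls{c}$ with $t^p=c^{-1}$. Then (III) holds and $m\in G'$.

Let $D$ be a Sylow $p$-subgroup of $G'$ containing $m$. By the Frattini argument, $G=N_G(D)G'$. Choose a subgroup $H\le N_G(D)$ that is minimal subject to $G=HG'$. By minimality, $H\cap G'$ lies in every maximal subgroup of $H$. So $H$ is abelian modulo its Frattini subgroup, and hence nilpotent.

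Pick $g_i\in H\cap a_iG'$. Let $u_i$ be the $\ell_1$-part of $g_i$ and $v_i$ its $\ell_2$-part. As $H$ is nilpotent, (II) holds. The image of $a_i^{-1}u_i$ in $G/G'$ has order prime to $\ell_1$, so it is an $\ell_1$-th power. Likewise the image of $a_i^{-1}v_i$ is an $\ell_2$-th power. Therefore (I) can be satisfied.

The group $\ls{\bar u,\bar v}$ normalizes $D$. By Proposition~\ref{prop_cover} and Lemma~\ref{lm_lift}, the equations (IV) have a solution with all their unknowns in $D$. Finally, every element of $D$ is the $\ell_1\ell_2$-th power of an element of $D\le G'$. So (V) can be satisfied too.
\end{proof}

\subsection{The obstruction}

The classes $\cN_1$, $\cN_2$ and $\cM$ are closed under subgroups, quotients and finite direct products. Let $F_k$ be the free pro-$\cN_k$ group of rank $r$.

\begin{lemma}\label{lm_free}
Every topological generating tuple of $F_k$ of length $r$ is a basis. The centre of $F_k$ is trivial.
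\end{lemma}
\begin{proof}
A surjective endomorphism of a finitely generated profinite group is an automorphism. This gives the first assertion.

Put $\ell=\ell_k$. Let $F$ be the abstract free group of rank $r$, and let $R_n=F'F^{\ell^n}$. The group $F_k$ is the inverse limit of the groups $F/R_n'R_n^\ell$. Passing to the limit in the Magnus embeddings of these groups, we embed $F_k$ in $\Lambda^r\rtimes\Z_\ell^r$. Here
$$\Lambda=\F_\ell[[\Z_\ell^r]]\cong\F_\ell[[T_1,\dots,T_r]]$$
is an integral domain, and $F_k$ projects onto $\Z_\ell^r$. So no nontrivial element of $\Z_\ell^r$ fixes a nonzero vector of $\Lambda^r$.

A central element of $F_k$ fixes the nontrivial subgroup $F_k'\le\Lambda^r$, so it lies in $\Lambda^r$. It is then a vector fixed by $\Z_\ell^r$, so it is trivial.
\end{proof}

\begin{proposition}\label{prop_obstruct}
If $B$ has a nonzero finite module, then $\bar w_B\notin Sys(\cM)$.
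\end{proposition}
\begin{proof}
Suppose that $\bar w_B\in Sys(\cM)$. By Lemma~\ref{lm_compact} there is a solution in the free pro-$\cM$ group $\Phi$ on $a_1,\dots,a_r,b_1,\dots,b_r$. Fix one. We construct a finite image of $\Phi$ in which it leads to a contradiction.

For $k=1,2$, let $\pi_k:\Phi\to F_k$ send $a_1,\dots,a_r$ to a basis and all $b_i$ to $1$. By (I), $\pi_1(u_i)$ and $\pi_1(a_i)$ agree modulo the Frattini subgroup of $F_1$. So the $\pi_1(u_i)$ generate $F_1$, and they form a basis by Lemma~\ref{lm_free}. By (II), each $\pi_1(v_j)$ is central, and hence trivial. In the same way, the $\pi_2(v_i)$ form a basis of $F_2$, and $\pi_2(u_j)=1$ for all $j$.

Take $H_1$, $H_2$ and $V$ from Proposition~\ref{prop_notcover}, and put $H=H_1\times H_2$. Map $F_1$ onto $H_1$ by $\pi_1(u_i)\mapsto h_i$, and map $F_2$ onto $H_2$ by $\pi_2(v_i)\mapsto h_i'$. Composing with $(\pi_1,\pi_2)$ gives an epimorphism $\psi:\Phi\to H$ with
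$$\psi(u_i)=h_i,\qquad \psi(v_i)=h_i',\qquad \psi(b_i)=1.$$
In particular the $\psi(a_i)$ generate $H$, so $[V,H]=\sum_iV(\psi(a_i)-1)$. By Proposition~\ref{prop_notcover} we can choose $\nu_1,\dots,\nu_r\in V$ with
$$\nu:=\sum_{i=1}^r\nu_i(\psi(a_i)-1)\ \notin\ V\Theta_B[\bar h,\bar h'].$$
The group $V\rtimes H$ belongs to $\cM$. Define $\phi:\Phi\to V\rtimes H$ by $\phi(a_i)=\psi(a_i)$ and $\phi(b_i)=\nu_i$. The composition of $\phi$ with the projection onto $H$ is $\psi$. Hence $\phi(u_i)$ and $\phi(v_i)$ act on $V$ as $h_i$ and $h_i'$.

The exponent of $H'$ divides $\ell_1\ell_2$. So (V) shows that $\phi$ maps all the unknowns $y_{j,w}$ and $z_{j,w}$ into $V$. Lemma~\ref{lm_sound}, applied to (IV), now gives
$$\phi(m)\in V\Theta_B[\bar h,\bar h'].$$
By (III), $\phi(m)=\nu\,\phi(t)^p$, so $\phi(t)^p\in V$. Since $|H|$ is prime to $p$, it follows that $\phi(t)\in V$, and then $\phi(t)^p=1$. Thus $\phi(m)=\nu$, contrary to the choice of $\nu$.
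\end{proof}

\begin{proof}[Proof of Theorem A]
Let $Sys(Fin)\subseteq R\subseteq Sys(\cM)$. By Propositions~\ref{prop_complete} and~\ref{prop_obstruct}, $\bar w_B\in R$ if and only if $B$ has no nonzero finite module. By Lemma~\ref{lm_alg}, $R$ is not recursive. If $\cM\subseteq\cK\subseteq Fin$, we may take $R=Sys(\cK)$.
\end{proof}

\section{Free pro-$\cC$ groups}\label{sec_free}

The number of constants of $\bar w_B$ depends on $B$. To work in a group of fixed rank, we pass to an open subgroup and define that subgroup by an equation.

\begin{proof}[Proof of Corollary B]
Let $p,\ell_1,\ell_2$ be distinct primes dividing orders of members of $\cC$. The closure properties of $\cC$ give $\cM\subseteq\cC$. So $Sys(\cC)$ is not recursive by Theorem~A.

Let $\bar w$ be a system with $q$ constants. Choose a power $N$ of $p$ with $N^d\ge q$, and let $U$ be the kernel of the natural map $\Phi\to(\Z/N)^d$. By \cite[Theorem 3.6.2]{RZ} and its proof, $U$ is a free pro-$\cC$ group of rank $1+N^d(d-1)$. A basis is given by a Schreier basis of the corresponding subgroup of the abstract free group on $c_1,\dots,c_d$, and such a basis can be computed.

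Replace the constants of $\bar w$ by $q$ distinct members of this basis. For each unknown $x$ of $\bar w$, add an equation in new unknowns:
$$x=y^N\prod_{i=1}^{f(d)}[z_i,z_i'].$$
By Theorem~\ref{th_ns}, this equation has a solution in $\Phi$ exactly when $x\in U$. By Lemma~\ref{lm_compact}, the enlarged system has a solution in $\Phi$ if and only if $\bar w\in Sys(\cC)$. This proves the first assertion.

Every $d$-tuple in $\Phi$ is the image of the basis under an endomorphism. So equations $\bar w'(\bar c,\bar x)=1$ have a solution in $\Phi$ if and only if the sentence $\forall\bar c\,\exists\bar x\ \bar w'(\bar c,\bar x)=1$ holds in $\Phi$. This proves the second assertion.
\end{proof}

The first assertion passes to every pro-$\cC$ group $G$ that maps onto $\Phi$, with preimages of $c_1,\dots,c_d$ as coefficients. Indeed, there are homomorphisms in both directions between $G$ and $\Phi$ that respect the coefficients. An example is the prosolvable completion of the fundamental group of a closed orientable surface of genus at least two.

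Our argument needs one prime for the module and two more for the commuting actions. In a nilpotent group these actions would be trivial, so the remaining case of Glebsky's question calls for another method.

\begin{question}
Is $Sys(Nil)$ recursive? Is solvability of equations decidable in a non-abelian free pro-$p$ group?
\end{question}

\section{Symmetric and alternating groups}

The proof of Theorem~C rests on the fact that a $3$-cycle is not a cube. This obstruction involves only three points, so it can be corrected by boundedly many conjugates of any nontrivial permutation. We write $\supp u$ for the set of points moved by $u$.

\begin{lemma}\label{lm_three}
Let $n\ge5$ and $1\ne u\in S_n$. Every $3$-cycle is a product of $360$ elements of the form $[u,x]^y$ with $x,y\in A_n$.
\end{lemma}
\begin{proof}
Some $3$-cycle $x$ does not commute with $u$. The even permutation $[u,x]=(x^{-1})^ux$ is nontrivial and moves at most six points. So it lies in the alternating group of a set of five or six points. That group is simple and has order at most $360$, so each of its $3$-cycles is a product of at most $360$ conjugates of $[u,x]$. Missing factors are supplied by $x=1$. Finally, all $3$-cycles are conjugate in $A_n$.
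\end{proof}

\begin{lemma}\label{lm_cube}
Every $z\in A_n$ can be written as $z=x^3\,[z^3,x_0]^{y_0}\,\tau$, where $x,x_0,y_0\in A_n$ and $\tau$ is a product of at most three $3$-cycles.
\end{lemma}
\begin{proof}
A cycle of length prime to $3$ is the cube of a cycle with the same support. A product of three disjoint $\mu$-cycles is the cube of a $3\mu$-cycle. A cycle of length $3\mu\ge6$ is such a product multiplied by one $3$-cycle, since
$$
(1\,\dots\,3\mu)=(1\,\dots\,\mu)(\mu+1\,\dots\,2\mu)(2\mu+1\,\dots\,3\mu)\cdot(1,\ \mu+1,\ 2\mu+1).
$$
Let $j$ be the number of cycles of $z$ whose length is divisible by $3$ and at least $6$. Group the $3$-cycles of $z$ in threes, leaving at most two over. We obtain $z=x^3\sigma$, where $\sigma$ is a product of $j$, $j+1$ or $j+2$ disjoint $3$-cycles. As $x^3$ is even, so is $x$. If $j\le1$, take $x_0=y_0=1$ and $\tau=\sigma$.

Let $j\ge2$. We have $|\supp z^3|\ge6j$. Choosing alternate points on each cycle of $z^3$, we find a set $I\subseteq\supp z^3$ with $|I|\ge2j$ that is disjoint from its image under $z^3$. Let $x_0$ be a product of $\lfloor j/2\rfloor$ disjoint $3$-cycles inside $I$. Then $[z^3,x_0]$ is a product of $2\lfloor j/2\rfloor$ disjoint $3$-cycles.

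Its centralizer in $S_n$ contains an odd permutation, which interchanges two of these cycles. So it is conjugate in $A_n$ to the product of any $2\lfloor j/2\rfloor$ cycles of $\sigma$. At most three cycles of $\sigma$ remain, and their product is $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $Q=\ls{\bar a\mid R_1,\dots,R_s}$ be a finite presentation, and let $w$ be a word in $\bar a$. Take eight more constants and put
$$
\delta=\big[[[b_1,b_2],[b_3,b_4]],\,[[b_5,b_6],[b_7,b_8]]\big],\qquad z=[w,\delta].
$$
The word $\delta$ vanishes on $S_n$ for $n\le4$. It takes every value in $A_5$, because every element of $A_5$ is a commutator. Consider the equation
\begin{equation}\label{eq_sym}
z=x^3\,[z^3,x_0]^{y_0}\prod_{i=1}^s\ \prod_{j=1}^{1080}[R_i,x_{ij}]^{y_{ij}}
\end{equation}
in the unknowns $x,x_0,y_0,x_{ij},y_{ij}$.

Suppose that $w$ is trivial in all finite quotients of $Q$. Give the constants any values in $S_n$. If $z=1$, set all unknowns equal to $1$. Otherwise $\delta\ne1$ and $w\ne1$. The first inequality forces $n\ge5$, and the second forces $R_i\ne1$ for some $i$. Decompose the even permutation $z$ by Lemma~\ref{lm_cube}, and express $\tau$ by Lemma~\ref{lm_three} with $u=R_i$. Setting the unused unknowns equal to $1$, we obtain a solution of (\ref{eq_sym}) with all unknowns in $A_n$. So (\ref{eq_sym}) is solvable in every symmetric group and every alternating group.

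Suppose now that $w$ survives in a finite quotient of $Q$. For every sufficiently large $n$, embed this quotient in $A_n$ so that it fixes two points $\alpha$ and $\beta$. This gives values of $\bar a$ with all $R_i=1$. Let $w$ move a point $\gamma$ to $\gamma'\ne\gamma$, and choose $b_1,\dots,b_8\in A_n$ with $\delta=(\gamma,\alpha,\beta)$. Then
$$z=(\delta^{-1})^w\delta=(\gamma',\beta,\alpha)(\gamma,\alpha,\beta)=(\gamma',\gamma,\alpha).$$
So $z^3=1$, and (\ref{eq_sym}) reduces to $z=x^3$. The number of $3$-cycles in a cube is divisible by three. Hence there is no solution in $S_n$, and none in $A_n$.

Since the degrees in $\cK$ are unbounded, (\ref{eq_sym}) belongs to $Sys(\cK)$ if and only if $w$ is trivial in all finite quotients of $Q$. By Theorem~\ref{th_slo}, this is undecidable.
\end{proof}

\end{document}
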